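\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\DeclareMathOperator{\dist}{dist}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{The fat minor conjecture for 4-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph~$H$ is \emph{compressible} if the graphs with no fat $H$ minor are quasi-isometric to graphs with no $H$ minor. The fat minor conjecture of Georgakopoulos and Papasoglu stated that every graph is compressible. It is known to be false, and the remaining problem is to decide for which graphs it holds. We show that it fails for every $4$-connected graph, with the possible exception of the squares of odd cycles. This decides the conjecture for all $5$-connected graphs and for all $4$-connected planar graphs. More generally, it fails for every internally $4$-connected graph with an octahedron minor.

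We deduce these results by showing that every compressible internally $4$-connected graph is an arbitrarily fat minor of the graphs with which Nguyen, Scott, and Seymour disproved the coarse Menger conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Manning~\cite{Manning} describes the connected graphs that are quasi-isometric to trees. They are those that, for some~$K$, have no $K$-fat $K_3$ minor, that is, no model of~$K_3$ whose non-incident parts are at distance at least~$K$. Georgakopoulos and Papasoglu~\cite{GP} proposed that the same should be true for every excluded graph.

For a positive integer~$K$, we call a graph~$H$ \emph{$K$-compressible} if there are $M$ and~$A$ such that every finite graph with no $K$-fat $H$ minor is $(M,A)$-quasi-isometric to a graph with no $H$ minor. Following~\cite{ADG}, we call~$H$ \emph{compressible} if this holds for all~$K$, and \emph{incompressible} otherwise. The \emph{fat minor conjecture}~\cite{GP} implies that every finite graph is compressible. (It also allows infinite host graphs, so restricting to finite ones only strengthens a negative result.)

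The conjecture is true for cycles and stars~\cite{GP}, for $K_{2,3}$~\cite{CDNRV}, for $K_4$~\cite{AJKW}, for $K_{2,t}$~\cite{ADG2}, and for disjoint unions of cycles~\cite{ABBD}. It was disproved by Davies, Hickingbotham, Illingworth, and McCarty~\cite{DHIM}. Their proof uses the graphs~$G_{k,d}$ that Nguyen, Scott, and Seymour~\cite{NSS} constructed to refute the coarse Menger conjecture, which we call the \emph{NSS graphs}. Albrechtsen and Davies~\cite{AD} then refuted the coarse grid conjecture, and their theorem implies that every graph with a $(154\times154)$-grid minor is incompressible.

Albrechtsen, Distel, and Georgakopoulos~\cite{ADG} took up the problem of determining which graphs are compressible. Their results show that a graph is incompressible if it contains the octahedron $K_{2,2,2}$ as a minor and is itself a minor of an NSS graph. They also showed that adding a universal vertex preserves incompressibility, and that $K_t$ for $t\geq6$ and $K_{s,t}$ for $s,t\geq4$ are incompressible. To our knowledge, it is open whether a graph with an incompressible minor must be incompressible. Thus these results leave out, apart from special constructions, the graphs that are not minors of NSS graphs but have no large grid minor.

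Our first theorem solves the problem for $4$-connected graphs, up to a single family. The \emph{square} of a cycle is obtained by joining every two vertices at distance~$2$.

\begin{theorem}\label{thm:four}
Every $4$-connected graph that is not the square of an odd cycle is incompressible.
\end{theorem}

We do not decide the exceptional graphs. The smallest of them is~$K_5$, whose status is raised as an open problem in~\cite{ADG}. They are all $4$-regular and non-planar, which gives the following.

\begin{corollary}\label{cor:five}
The fat minor conjecture fails for every $5$-connected graph and for every $4$-connected planar graph.
\end{corollary}

Theorem~\ref{thm:four} is a consequence of a statement that allows vertices of degree~$3$ and has a uniform bound on the fatness.

\begin{theorem}\label{thm:oct}
Let $H$ be an internally $4$-connected graph with a $K_{2,2,2}$ minor. Then for all $M\geq1$ and $A\geq0$, there is a finite graph with no $30$-fat $H$ minor that is not $(M,A)$-quasi-isometric to any graph with no $H$ minor.
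\end{theorem}

This in turn follows from our main result, which confines all remaining internally $4$-connected cases of the conjecture to the NSS graphs.

\begin{theorem}\label{thm:nss}
Let $K\geq30$ and let $H$ be a $K$-compressible internally $4$-connected graph. Then $H$ is a $K$-fat minor of $G_{k,d}$ for all sufficiently large $k$ and~$d$.
\end{theorem}

Here is an outline of the proof. Suppose that $H$ is compressible but is not a minor of an NSS graph, and let $\Gamma$ be any graph with an $H$ minor. We replace two edges of~$\Gamma$ by an NSS graph whose root is a third vertex~$c$ of~$\Gamma$. Every graph quasi-isometric to the result still contains~$\Gamma$, so the result has a fat model of~$H$. In a fat model, however, two separate paths cannot cross the NSS graph unless one of them uses~$c$. We conclude that $H$ remains a minor if the two edges are replaced by a ladder with one side running through~$c$. We call this operation \emph{pinching}. Planting an NSS graph inside a larger graph is an idea of~\cite{DHIM}. The new point is to regard it as a rule for rewriting graphs that contain~$H$, and to iterate the rule. By pinching at many overlapping places, we lower a parameter similar to path-width by one. After finitely many rounds the graph is so thin that it is a minor of an NSS graph, a contradiction. Two theorems from~\cite{ADG} then complete the proofs.

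Section~\ref{sec:prelim} contains definitions and facts about NSS graphs. Section~\ref{sec:pinch} is devoted to pinching. The three theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, and they are finite unless they are the target of a quasi-isometry. A \emph{separation} of~$H$ is a pair $(X,Y)$ with $X\cup Y=V(H)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $\abs{X\cap Y}$. A graph~$H$ is \emph{internally $4$-connected} if it is $3$-connected, has at least five vertices, and for every separation $(X,Y)$ of order~$3$ with $X\setminus Y$ and $Y\setminus X$ non-empty, one of $H[X]$ and $H[Y]$ is isomorphic to~$K_{1,3}$. Every $4$-connected graph has this property.

A \emph{model} of~$H$ in~$G$ consists of disjoint connected \emph{branch sets} $U_x\subseteq V(G)$ for $x\in V(H)$, and internally disjoint \emph{branch paths}~$E_e$ for $e\in E(H)$. For $e=xy$, the path~$E_e$ joins $U_x$ to~$U_y$ and has no internal vertex in a branch set. The branch sets and branch paths are the \emph{parts} of the model, and $U_x$ and~$E_e$ are \emph{incident} if $x$ is an end of~$e$. The model is \emph{$K$-fat} if every two distinct parts that are not incident are at distance at least~$K$. A minor of a $K$-fat minor is again a $K$-fat minor: to contract $e=xy$, merge $U_x$, $E_e$, and~$U_y$. We also use the standard fact that a graph of minimum degree at least~$3$ is a minor of~$G$ whenever it is a minor of a subdivision of~$G$.

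For $M\geq1$ and $A\geq0$, a graph~$G$ is \emph{$(M,A)$-quasi-isometric} to~$G'$ if there is a map $\varphi\colon V(G)\to V(G')$ such that
\[
M^{-1}\dist_G(u,v)-A\leq\dist_{G'}(\varphi(u),\varphi(v))\leq M\dist_G(u,v)+A
\]
for all $u,v\in V(G)$, and every vertex of~$G'$ is within distance~$A$ of the image of~$\varphi$.

We will need the following theorem.

\begin{theorem}[Maharry~\cite{Maharry}]\label{thm:maharry}
Every $4$-connected graph with no $K_{2,2,2}$ minor is the square of an odd cycle.
\end{theorem}

We now define the NSS graphs. A \emph{binary tree} is a rooted tree in which every non-leaf vertex has a left child and a right child; a single vertex is allowed. Let $B$ be a binary tree with root~$r$ and leaves $\ell_1,\dots,\ell_n$ from left to right. Add new vertices $p_1,\dots,p_{2n+2}$, the \emph{base path} $p_2p_3\cdots p_{2n+1}$, and the \emph{spines} $\ell_ip_{2i-1}$ and $\ell_ip_{2i+2}$ for $1\leq i\leq n$. Then subdivide every edge outside~$B$ into a path of length~$d$. We denote the result by $N_d(B)$, and we put
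\[
S\coloneqq\{p_1,p_2\}\qquad\text{and}\qquad T\coloneqq\{p_{2n+1},p_{2n+2}\}.
\]
These four vertices have degree~$1$. We call $p_1$ and $p_{2n+2}$ \emph{outer}, and $p_2$ and $p_{2n+1}$ \emph{inner}. The \emph{outer path} joins the two outer vertices through their spines and the $\ell_1$--$\ell_n$ path of~$B$.

Let $B_k$ be the complete binary tree with $2^{k-1}$ leaves. The NSS graph $G_{k,d}$, in the notation of~\cite{ADG}, is obtained from $N_d(B_k)$ by adding a path of length~$d$ between the two vertices of~$S$ and another between the two vertices of~$T$.

\begin{theorem}[Albrechtsen, Distel, and Georgakopoulos~\cite{ADG}]\label{thm:selfsimilar}
Let $M\geq1$ and $A\geq0$, and let $k$ and~$d$ be positive integers. If $k'$ and~$d'$ are sufficiently large, then every graph to which $G_{k',d'}$ is $(M,A)$-quasi-isometric has $G_{k,d}$ as a minor.
\end{theorem}

\begin{theorem}[Albrechtsen, Distel, and Georgakopoulos~\cite{ADG}]\label{thm:nooct}
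No NSS graph has a $9$-fat $K_{2,2,2}$ minor.
\end{theorem}

Let $u$ be a vertex of~$B$ and let $\ell_i,\dots,\ell_j$ be the leaves of the subtree rooted at~$u$. This subtree, the spines at its leaves, and the part of the base path from $p_{2i}$ to $p_{2j+1}$ form a subgraph~$N^u$. It is a graph of the same kind as $N_d(B)$, with
\[
S^u\coloneqq\{p_{2i-1},p_{2i}\}\qquad\text{and}\qquad T^u\coloneqq\{p_{2j+1},p_{2j+2}\}
\]
in the roles of $S$ and~$T$. It is attached to the rest of $N_d(B)$ only at $S^u\cup T^u\cup\{u\}$. If the leaves of~$N^{u'}$ come immediately after those of~$N^u$, then $T^u=S^{u'}$, and the outer vertex of~$T^u$ is the inner vertex of~$S^{u'}$, and vice versa. The subdivided edge of the base path between these two vertices belongs to neither $N^u$ nor~$N^{u'}$.

Let $\cN$ be the class of all minors of the graphs $N_d(B)$. If $B'$ arises from~$B$ by giving a leaf two children, then $N_d(B)$ is a minor of $N_d(B')$: contract the two new edges, delete the two middle spines at the resulting vertex, and shorten the base path. Repeating this step gives the following.

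\begin{observation}\label{obs:class}
Every graph in~$\cN$ is a minor of an NSS graph.
\end{observation}

The next lemma is the key property found by Nguyen, Scott, and Seymour~\cite{NSS}. A version close to ours appears in~\cite{ADG}. We include a proof of the form that we use.

\begin{lemma}\label{lem:twopaths}
Let $P$ and~$Q$ be disjoint paths in $N_d(B)$ that start in~$S$ and end in $T\cup\{r\}$. If the path starting at the outer vertex of~$S$ does not contain~$r$, then $B$ has two siblings of which one lies on~$P$ and the other on~$Q$.
\end{lemma}

\begin{proof}
We use induction on $\abs{V(B)}$, noting that the statement with $S$ and~$T$ exchanged follows by reflecting~$B$. Let $P$ start at~$p_1$ and avoid~$r$, and suppose that there are no such siblings. The path~$P$ begins with the spine to~$\ell_1$. Let $u$ be the highest vertex such that $P$ continues along the $\ell_1$--$u$ path of~$B$. Then $u\neq r$, so $u$ has a right sibling~$u'$.

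Neither path uses the edge from~$u$ to its parent, and both end outside~$N^u$. Hence both reach~$T^u$. Let $P_1$ and~$Q_1$ be their initial segments up to~$T^u$. These lie in~$N^u$, and $u\in V(P_1)$. By the inductive hypothesis for the reversed paths in~$N^u$, the path~$P_1$ ends at the outer vertex of~$T^u$. So $Q_1$ ends at the outer vertex of~$S^{u'}$.

The remainders of $P$ and~$Q$ enter $N^{u'}$ and stay there until they first reach $T^{u'}\cup\{u'\}$. By the inductive hypothesis in~$N^{u'}$, the path~$Q$ contains~$u'$. As $P$ contains~$u$, this is a contradiction.
\end{proof}

A \emph{box} with \emph{attachments} $(t;v,v')$ is a graph obtained from some $N_d(B)$ by naming its root~$t$, identifying the two vertices of~$S$ to a vertex~$v$, and identifying the two vertices of~$T$ to a vertex~$v'$. A \emph{fan} with attachments $(t;v,v')$ consists of a path $vmv'$ together with the edges $tv$, $tm$, and~$tv'$. We write $P_n$ for the $n$-vertex path and $\mathbin{\square}$ for the Cartesian product.

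\begin{lemma}\label{lem:members}
The following graphs belong to~$\cN$:
\begin{enumerate}[label=(\alph*)]
\item\label{item:boxfan} the union of a box and a fan that have the same attachments and are otherwise disjoint;
\item\label{item:star} the graph $K_{1,4}\mathbin{\square}P_n$, for every~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For binary trees $C$ and~$B$, let $C[B]$ be the binary tree whose root has a copy of~$C$ as its left subtree, and whose right subtree is a root with left subtree~$B$ and right subtree another copy of~$C$.

For~\ref{item:boxfan}, let the box come from $N_d(B)$, let $C$ be a single vertex, and consider $N_d(C[C[B]])$. Contract the part of the base path from $p_2$ to~$p_6$ to a vertex~$v$, and the symmetric part at the other end to a vertex~$v'$. Contract the root of~$B$ and the four vertices of $C[B]-V(B)$ to a vertex~$t$. Contract the four remaining new tree vertices to a vertex~$m$. Then $t$ is adjacent to~$m$, and each of them is joined to both $v$ and~$v'$ by spines at the new leaves. This gives the required minor.

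For~\ref{item:star}, let $C$ be the binary tree on three vertices. Start with a single vertex~$B$ and replace $B$ by $C[B]$ a total of $n$ times. Each time we add one copy of~$K_{1,4}$ to a model in $N_1(B)$, as follows. The four new non-leaf tree vertices form the branch set of the centre. It contains the new root and is adjacent to the old root. On the left, the old set~$S$ is now $\{p_5,p_6\}$, and we take the branch sets $\{p_1,\ell_1,p_4\}$ and $\{p_2,p_3,\ell_2\}$. They are adjacent to $p_5$ and~$p_6$ respectively, both are adjacent to the centre, and each contains one vertex of the new set~$S$. We do the same on the right.
\end{proof}

The following lemma is the only place where we need more connectivity than minimum degree~$3$.

\begin{lemma}\label{lem:fan}
Let $H\notin\cN$ be internally $4$-connected. Let $J$ be a box that meets a graph~$G_0$ exactly in its attachments, and let $F$ be a fan with the same attachments whose fourth vertex is new. If $H$ is a minor of $G_0\cup J$, then $H$ is a minor of $G_0\cup F$.
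\end{lemma}

\begin{proof}
Take a model of~$H$ in $G_0\cup J$ in which every branch path is a single edge. Let $X$ and~$Y$ be the sets of vertices of~$H$ whose branch sets meet $J$ and~$G_0$, respectively. Then $(X,Y)$ is a separation of~$H$, and the branch set of each vertex of $X\cap Y$ contains an attachment.

If $X\subseteq Y$, then we may replace~$J$ by a triangle on the attachments, which is obtained from~$F$ by contracting~$vm$. If $X\not\subseteq Y$, $\abs{X\cap Y}=3$, and $H[X]\cong K_{1,3}$, then the vertex of $X\setminus Y$ is the centre of this star, since it has degree at least~$3$. We may then replace~$J$ by~$F$ and give that vertex the branch set~$\{m\}$.

As $H$ is internally $4$-connected, the only other possibility is that one of these two cases holds with $X$ and~$Y$ exchanged. The same argument then shows that $H$ is a minor of $J\cup F$, contrary to Lemma~\ref{lem:members}\ref{item:boxfan}.
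\end{proof}

\section{Pinching}\label{sec:pinch}

A \emph{site} of a graph~$\Gamma$ is a tuple $(a,b,c,\bar a,\bar b)$ of distinct vertices such that $a\bar b$ and $b\bar a$ are edges. To \emph{pinch} the site with \emph{length}~$h\geq1$, we delete these two edges and add a \emph{ladder}. This consists of two disjoint paths $a_0a_1\cdots a_{2h}$ and $b_0b_1\cdots b_{2h}$ together with the \emph{rungs} $a_ib_i$ for $0\leq i\leq2h$, where
\[
a_0=a,\qquad a_h=c,\qquad a_{2h}=\bar a,\qquad b_0=b,\qquad b_{2h}=\bar b,
\]
and all other vertices are new. Our aim in this section is to show that pinching preserves the minors that we are interested in.

\begin{proposition}\label{prop:pinch}
Let $H\notin\cN$ be a $30$-compressible internally $4$-connected graph. Let $\Gamma$ be a graph with an $H$ minor and with a given family of pairwise vertex-disjoint sites. Then for some~$h$, the graph obtained by pinching all these sites with length~$h$ has an $H$ minor.
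\end{proposition}

Fix $\Gamma$ and the sites. We define a graph $\Gamma_{k,d}$ as follows. Delete the two edges of every site, and subdivide every other edge of~$\Gamma$ into a path of length~$d$. For each site $(a,b,c,\bar a,\bar b)$, add a copy of $N_d(B_k)$, called a \emph{gadget}. Identify its root with~$c$, the outer and inner vertices of~$S$ with $a$ and~$b$, and the outer and inner vertices of~$T$ with $\bar a$ and~$\bar b$, respectively.

The proposition follows from two lemmas. The first says that a quasi-isometry cannot destroy~$\Gamma$. The parity argument at the end of its proof is modelled on the use of nested and crossing linkages in~\cite{ADG}.

\begin{lemma}\label{lem:robust}
For all $M\geq1$ and $A\geq0$, there are $k,d\geq4$ such that every graph to which $\Gamma_{k,d}$ is $(M,A)$-quasi-isometric has $\Gamma$ as a minor.
\end{lemma}

\begin{proof}
Put
\[
\lambda\coloneqq M(2M+3A),\qquad \rho\coloneqq M\lambda+M+2A,\qquad \Lambda\coloneqq M(2\rho+2M+3A).
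\]
Choose an integer $q>\Lambda$, and let $k\coloneqq2q+1$ and $d\coloneqq2q$. Let $G\coloneqq\Gamma_{k,d}$, and let $\varphi$ be an $(M,A)$-quasi-isometry from~$G$ to a graph~$G'$.

For each edge $yz$ of~$G$, fix a path of length at most $M+A$ between $\varphi(y)$ and~$\varphi(z)$. For a connected subgraph~$F$ of~$G$ with at least one edge, let $F^*$ be the union of the paths chosen for its edges. Then $F^*$ is connected. For $Z\subseteq V(G')$, let
\[
I(Z)\coloneqq\{y\in V(G):\dist_{G'}(\varphi(y),Z)\leq M+A\}.
\]
If $F^*$ meets~$Z$, then $F$ meets~$I(Z)$. The diameter of $I(Z)$ in~$G$ is at most~$\lambda$ if $Z$ is a single vertex, and at most~$\Lambda$ if $Z$ has diameter at most~$2\rho$.

Call a vertex of the tree of a gadget \emph{central} if its distance from the root in that tree is~$q$. The \emph{nodes} are the vertices of~$\Gamma$ and the vertices of $S^u\cup T^u$ for all central~$u$. Distinct nodes are at distance at least~$d$. For a central vertex~$u$, let $L^u$ be obtained from~$N^u$ by deleting the non-leaf vertices of the tree, and let $O^u$ and~$P^u$ be the outer path and the base path of~$N^u$. The \emph{links} are the graphs $L^u$, $O^u$, $P^u$ and the subdivided edges of~$\Gamma$. Two distinct links are \emph{compatible} unless they are $L^u$ and one of $O^u,P^u$ for the same~$u$, or they are $O^u$ and~$O^{u'}$ in the same gadget.

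\begin{claim}\label{clm:links}
A link is at distance more than~$\Lambda$ from every node that it does not contain. Every path of length at most~$\lambda$ between two compatible links contains a node.
\end{claim}

\begin{subproof}
The ball of radius~$\Lambda$ around a node consists of proper initial segments of the subdivided edges at that node and, if the node is a root, of tree vertices above the central ones. A link is a union of whole subdivided edges and of tree edges below central vertices. This gives the first statement.

For the second, consider a path without nodes between two compatible links. Neither link is a subdivided edge of~$\Gamma$. If both lie in the same~$N^u$, then they are $O^u$ and~$P^u$, and the path contains a whole subdivided edge. Otherwise they lie in $N^u$ and~$N^{u'}$ for distinct central vertices of one gadget, and the path passes through $u$ and~$u'$. One of the two links, say the one in~$N^u$, is contained in~$L^u$. So the path contains a path of the tree from a leaf to~$u$. In both cases its length is at least $q>\lambda$.
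\end{subproof}

For each node~$v$, let $W_v$ be the ball of radius~$\rho$ around $\varphi(v)$ in~$G'$. These balls are connected, and they are pairwise disjoint because $M(2\rho+A)<d$. By Claim~\ref{clm:links}, if $F$ is a link, then $F^*$ meets~$W_v$ exactly when $v\in V(F)$.

Suppose that $z\in V(F_1^*)\cap V(F_2^*)$ for compatible links $F_1$ and~$F_2$. Choose $y_i\in V(F_i)\cap I(\{z\})$ for $i=1,2$. Then $\dist_G(y_1,y_2)\leq\lambda$, so $y_1$ is within distance~$\lambda$ of some node~$v$. Hence $\dist_{G'}(z,\varphi(v))\leq(M+A)+(M\lambda+A)=\rho$, that is, $z\in W_v$.

Contract each~$W_v$ to a single vertex, which we also call~$v$, and let $F^\dagger$ be the image of~$F^*$. We have shown that for a link~$F$, the graph $F^\dagger$ is connected and contains the same nodes as~$F$, and that the images of compatible links share only nodes.

\begin{claim}\label{clm:linkage}
For every central vertex~$u$, the graph $(L^u)^\dagger$ contains two disjoint paths from $S^u$ to~$T^u$.
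\end{claim}

\begin{subproof}
By Menger's theorem, it is enough to find such a path avoiding any given vertex. The preimage~$Z$ of this vertex in~$G'$ has diameter at most~$2\rho$. So it is enough to find an $S^u$--$T^u$ path in~$L^u$ that avoids~$I(Z)$.

We may assume that $I(Z)$ contains a vertex~$x$ of~$P^u$. Let $y$ be an end nearest to~$x$ of a subdivided edge of~$P^u$ containing~$x$. Since $d>2\Lambda$, the set $I(Z)$ lies in the union of the subdivided edges at~$y$ and avoids their other ends. Numbering the vertices of~$N^u$ from~$1$, consider the two disjoint $S^u$--$T^u$ paths
\[
p_1\,\ell_1\,p_4\,p_5\,\ell_3\,p_8\,p_9\cdots
\qquad\text{and}\qquad
p_2\,p_3\,\ell_2\,p_6\,p_7\,\ell_4\,p_{10}\cdots
\]
of~$L^u$. One of them avoids~$y$, and therefore avoids~$I(Z)$.
\end{subproof}

Choose such a pair of paths for every central vertex~$u$. Call the pair \emph{straight} if it joins the two outer vertices of~$N^u$ to each other, and \emph{crossed} otherwise. If a gadget has an odd number of crossed pairs, replace one of them by a straight pair in $(O^u)^\dagger\cup(P^u)^\dagger$. All links that are now in use are pairwise compatible.

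In each gadget, concatenate the $2^q$ pairs from left to right. Outer and inner vertices are exchanged at each of the $2^q-1$ junctions, and in an even number of the pairs. Thus we obtain disjoint paths from $a$ to~$\bar b$ and from $b$ to~$\bar a$, with no internal vertex in $V(\Gamma)$. Together with paths in the images of the subdivided edges of~$\Gamma$, they form a subdivision of~$\Gamma$ in a minor of~$G'$.
\end{proof}

The second lemma shows that, as far as fat models of~$H$ are concerned, a gadget is no better than a ladder.

\begin{lemma}\label{lem:ladder}
Let $H\notin\cN$ be internally $4$-connected and let $k,d\geq4$. If $H$ is a $30$-fat minor of $\Gamma_{k,d}$, then for some~$h$ it is a minor of the graph obtained from~$\Gamma$ by pinching all sites with length~$h$.
\end{lemma}

\begin{proof}
Let $G\coloneqq\Gamma_{k,d}$, and fix a $30$-fat model with branch sets~$U_x$ and branch paths~$E_e$. A \emph{tooth} is a tree vertex of a gadget that is not on the outer path but whose parent is. For a tooth~$u$, let $R^u$ consist of the subtree rooted at~$u$ and the interiors of the spines at its leaves. Note that $R^u$ is disjoint from $S^u\cup T^u$ and from $N^{u'}$ for every other tooth~$u'$.

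We first tidy up the model. We then show that it has a bottleneck below every tooth, and finally we replace the region between two consecutive bottlenecks by a box. For a path~$F$, let $F^-$ be obtained by deleting its first two and its last two vertices.

\begin{claim}\label{clm:tidy}
There is a model of~$H$ in~$G$, with branch sets~$V_x$ and branch paths~$F_e$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{tidy:far} Distinct parts that are not incident are at distance at least~$10$.
\item\label{tidy:comp} For every tooth~$u$, no path of length at most~$4$ in~$R^u$ joins two distinct components of $G[V_x]\cap N^u$ for a vertex~$x$ of~$H$, or two distinct components of $F_e^-\cap N^u$ for an edge~$e$ of~$H$.
\item\label{tidy:end} If $x$ is an end of~$e$, then $F_e^-$ is non-empty, and the only vertices of~$F_e$ within distance~$2$ of~$V_x$ are the first three, counted from~$V_x$.
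\end{enumerate}
\end{claim}

\begin{subproof}
Start with $V_x\coloneqq U_x$. As long as some path in some~$R^u$ violates~\ref{tidy:comp} for~$V_x$, add its vertices to~$V_x$. This lowers the number of components of $G[V_x]\cap N^u$ and does not affect the other teeth. If there are at least two components, then each meets $S^u\cup T^u\cup\{u\}$, so there are at most five. Hence there are at most four steps for each tooth, and in the end every vertex of~$V_x$ is within distance~$8$ of~$U_x$.

Next let $e=xy$, and start with $E\coloneqq E_e$. Suppose that a path~$Q$ of length at most~$4$ in some~$R^u$ joins vertices $z$ and~$z'$ in distinct components of $E\cap N^u$. Delete the subpath of~$E$ between $z$ and~$z'$, add~$Q$, and replace~$E$ by a path with the same ends in the resulting graph. The deleted subpath leaves~$N^u$ and returns, so it contains a vertex of $S^u\cup T^u$. This vertex is never added again. So there are at most four steps for each tooth, and in the end every vertex of~$E$ is within distance~$8$ of~$E_e$.

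Going along~$E$ from~$U_x$, let $w$ be the last vertex within distance~$2$ of~$V_x$, and let $w'$ be the first later vertex within distance~$2$ of~$V_y$. Since $\dist_G(V_x,V_y)\geq14$, both exist, and both distances equal~$2$. Let $F_e$ consist of the subpath of~$E$ from $w$ to~$w'$ together with paths of length~$2$ from $w$ to~$V_x$ and from $w'$ to~$V_y$. Then~\ref{tidy:end} holds. Since $F_e^-$ is a subpath of~$E$, so does~\ref{tidy:comp}. Every new part is within distance~$10$ of the corresponding old part, which gives~\ref{tidy:far} and shows that we have a model.
\end{subproof}

Let $U$ be the union of the graphs $G[V_x]$ and~$F_e$. Fix a tooth~$u$. A \emph{piece} is the vertex set of a component of some $G[V_x]\cap N^u$, or a single internal vertex of some~$F_e$ that lies in~$N^u$. Let $\Pi$ be the graph on the pieces in which two pieces are adjacent if an edge of~$U$ joins them. Let $\sigma$ be the piece containing~$u$. If there is none, all references to~$\sigma$ below should be ignored. A path of $\Pi-\sigma$ is \emph{traversing} if it runs from a piece meeting~$S^u$ to a piece meeting~$T^u$.

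\begin{claim}\label{clm:cut}
There are no two disjoint traversing paths.
\end{claim}

\begin{subproof}
Otherwise $U\cap N^u$ contains two $S^u$--$T^u$ paths $P$ and~$Q$ that avoid~$u$, such that no piece meets both. By Lemma~\ref{lem:twopaths}, there are siblings $y\in V(P)$ and $z\in V(Q)$. They are at distance~$2$ in~$R^u$, so by~\ref{tidy:far} the parts containing them are equal or incident. We use the following remark, which also applies to~$Q$. An internal vertex of~$F_e$ has degree~$2$ in~$U$, so if it lies on~$P$ and not in $S^u\cup T^u$, then both of its neighbours in~$F_e$ lie on~$P$. Also, as $d\geq4$, every vertex of~$N^u$ within distance~$2$ of $y$ or~$z$ in~$N^u$ belongs to~$R^u$.

If $y$ and~$z$ lie in the same set~$V_x$, then~\ref{tidy:comp} is violated. Suppose that one of them, say~$y$, lies in~$V_x$ and $z$ is an internal vertex of~$F_e$. By~\ref{tidy:end} and the remark, $Q$ contains the subpath of~$F_e$ from $z$ to~$V_x$, which has length at most~$2$. Again~\ref{tidy:comp} is violated.

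Finally, suppose that both are internal vertices of the same path~$F_e$. By the remark, there are vertices $y'\in V(P)$ and $z'\in V(Q)$ of~$F_e^-$ that are equal or adjacent to $y$ and~$z$, respectively. By~\ref{tidy:comp}, the subpath of~$F_e$ between $y'$ and~$z'$ lies in~$N^u$. It avoids $S^u\cup T^u$, because these vertices have degree~$1$ in~$N^u$. By the remark, $P$ contains the whole subpath, including~$z'$. This is a contradiction.
\end{subproof}

We now construct a graph~$G^+$ by replacing each~$N^u$, where $u$ is a tooth, with two copies $N_1^u$ and~$N_2^u$. The first copy keeps the vertices of~$S^u$, the second keeps those of~$T^u$, and both keep~$u$. The two copies of vertices of~$T^u$ in~$N_1^u$ and the two copies of vertices of~$S^u$ in~$N_2^u$ are all identified to one new vertex~$v_u$.

\begin{claim}\label{clm:double}
The graph $G^+$ has pairwise disjoint connected sets~$Z_\alpha$, for $\alpha\in V(H)\cup E(H)$, such that $Z_x$ is adjacent to~$Z_e$ whenever $x$ is an end of~$e$. On the outer paths and the teeth, $Z_x$ agrees with~$V_x$, and $Z_e$ agrees with the interior of~$F_e$.
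\end{claim}

\begin{subproof}
The sets~$V_x$ and the interiors of the paths~$F_e$ have the required properties in~$G$. So for each tooth~$u$, it suffices to replace the pieces by disjoint connected sets of $N_1^u\cup N_2^u$ that contain the same vertices of $S^u\cup T^u\cup\{u\}$ and preserve the adjacencies of~$\Pi$.

If there is a traversing path, then by Claim~\ref{clm:cut} and Menger's theorem, some piece $\pi\neq\sigma$ lies on all of them. If there is none, ignore~$\pi$. Call a piece \emph{left} if its component in $\Pi-\sigma-\pi$ contains a piece meeting~$S^u$, and call the other pieces of $\Pi-\sigma-\pi$ \emph{right}. No left piece meets~$T^u$, no right piece meets~$S^u$, and no left piece is adjacent to a right piece. Replace each left piece by its copy in~$N_1^u$ and each right piece by its copy in~$N_2^u$.

Replace $\sigma$ by the union of its two copies, without~$v_u$. This set is connected through~$u$. No adjacency is lost by omitting~$v_u$, because a vertex of $\sigma\cap(S^u\cup T^u)$ has only one neighbour in~$N^u$, and this neighbour is in~$\sigma$.

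For~$\pi$, take an $S^u$--$T^u$ path~$P$ in $U\cap N^u$ that avoids~$\sigma$. The vertices of~$P$ before its first visit to~$\pi$ lie in left pieces, and those after its last visit lie in right pieces. Replace $\pi$ by the union of its two copies, the vertex~$v_u$, the copy in~$N_2^u$ of the former vertices, and the copy in~$N_1^u$ of the latter. This set is connected and is disjoint from the sets chosen before.
\end{subproof}

Consider a gadget, with outer path~$O$ and teeth $u_1,\dots,u_s$ from left to right. Let $u_0$ and $u_{s+1}$ be its first and last leaves. Put $v_0\coloneqq b$, $v_{s+1}\coloneqq\bar b$, and $v_i\coloneqq v_{u_i}$ for $1\leq i\leq s$. In~$G^+$, the gadget has become the edge-disjoint union of~$O$, the edges joining the teeth to~$O$, and graphs $J_0,\dots,J_s$. Here $J_i$ consists of $N_2^{u_i}$, $N_1^{u_{i+1}}$, and the subdivided edge of the base path between the two vertices of~$T^{u_i}$. For $N_2^{u_0}$ and $N_1^{u_{s+1}}$ we take what remains of $N^{u_0}$ and $N^{u_{s+1}}$ after removing the spines on~$O$. The graph~$J_i$ meets the rest of~$G^+$ only in $u_i$, $u_{i+1}$, $v_i$, and~$v_{i+1}$. Moreover:
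\begin{equation}\label{eq:box}
\parbox{0.85\textwidth}{if $u_i$ and $u_{i+1}$ are identified to a vertex~$t$, then $J_i$ becomes a minor of a box, with $(t;v_i,v_{i+1})$ corresponding to the attachments.}
\end{equation}
Indeed, take the binary tree whose root has the subtrees at $u_i$ and $u_{i+1}$ as its two subtrees, and contract the two edges at the root of the corresponding box.

To make use of~\eqref{eq:box}, we partition the teeth and the tree vertices of~$O$ into \emph{cells}. One cell consists of the root~$c$, its two children, and their two teeth. Every other tree vertex of~$O$ forms a cell together with its tooth, if it has one. The cells are connected and are linearly ordered along~$O$, and $u_i$ and $u_{i+1}$ lie in the same cell or in consecutive cells. The union of two consecutive cells has diameter less than~$10$ in~$G$. By~\ref{tidy:far} and Claim~\ref{clm:double}, we obtain:
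\begin{equation}\label{eq:cells}
\parbox{0.85\textwidth}{if $\alpha\neq\beta$ and the sets $Z_\alpha$ and $Z_\beta$ meet the same cell or consecutive cells, then one of $\alpha,\beta$ is an edge of~$H$ and the other is an end of it.}
\end{equation}

A cell \emph{belongs to} a vertex~$x$ of~$H$ if it meets~$Z_x$. It \emph{belongs to} an edge~$e$ if it meets~$Z_e$ and belongs to no vertex. A \emph{bridge} for $e=xy$ is a sequence of consecutive cells belonging to~$e$, flanked on one side by a cell belonging to~$x$ and on the other by a cell belonging to~$y$. A cell is \emph{occupied} if it belongs to a vertex, or to an edge that has no bridge in any gadget. A \emph{run} is a maximal sequence of consecutive occupied cells.

Let $G^\circ$ be obtained from~$G^+$ as follows. Contract every run to a single vertex. For every~$u_i$ in an unoccupied cell, delete its edges in $J_{i-1}$ and~$J_i$, and delete $u_i$ itself if it is a tooth.

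\begin{claim}\label{clm:runs}
The graph $H$ is a minor of~$G^\circ$.
\end{claim}

\begin{subproof}
By~\eqref{eq:cells}, consecutive cells that both belong to vertices, or both belong to edges, have the same owner. Suppose that a run has cells belonging to two distinct vertices, and take a closest such pair of cells. The cells between them form a bridge, which is impossible because the cells of a bridge are unoccupied. So each run meets at most one set~$Z_x$. If it meets~$Z_x$, then by~\eqref{eq:cells} every~$Z_e$ that it meets has $x$ as an end of~$e$. If it meets no~$Z_x$, then it meets only one~$Z_e$.

The sets~$Z_x$, and the sets~$Z_e$ for edges without a bridge, avoid the unoccupied cells. So they are unaffected by the deletions. We take the images of the sets~$Z_x$ as branch sets; they are connected and pairwise disjoint. If $e=xy$ has no bridge, then the image of~$Z_e$ is connected, meets or is adjacent to the branch sets of $x$ and~$y$, and avoids all other branch sets. The images of two such sets intersect only inside branch sets. So they provide branch paths for these edges. If $e$ has a bridge, then we use the subpath of the outer path that runs through one bridge for~$e$. Its internal vertices lie in unoccupied cells belonging to~$e$, so they are used by no other part.
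\end{subproof}

In~$G^\circ$, the outer path of each gadget has become a path~$O'$ from $a$ through~$c$ to~$\bar a$. If $u_i$ and $u_{i+1}$ both lie in occupied cells, then they lie in the same run. Hence what remains of~$J_i$ meets~$O'$ in at most one vertex. Let $t_i$ be this vertex if it exists. Otherwise, let $t_i$ be the image of the vertex of~$O$ that is $u_i$ or the parent of~$u_i$. The vertices $t_0,\dots,t_s$ occur on~$O'$ in this order, possibly with repetitions.

By~\eqref{eq:box}, the graph~$H$ remains a minor when we replace each~$J_i$ by a box with attachments $(t_i;v_i,v_{i+1})$. By Lemma~\ref{lem:fan}, we may then replace the boxes by fans, one at a time. Each gadget now consists of~$O'$, a path from $b$ to~$\bar b$ disjoint from~$O'$, and edges between these paths, no two of which cross. For all sufficiently large~$h$, such a graph arises from the ladder of length~$h$ by deleting rungs and contracting edges of its two paths, with $a$, $b$, $c$, $\bar a$, and~$\bar b$ keeping their roles. So $H$ is a minor of a subdivision of the pinched graph, and hence of the pinched graph itself.
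\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pinch}]
Let $M$ and~$A$ witness that $H$ is $30$-compressible, and let $k$ and~$d$ be given by Lemma~\ref{lem:robust}. Every graph to which $\Gamma_{k,d}$ is $(M,A)$-quasi-isometric has $\Gamma$, and hence~$H$, as a minor. So $\Gamma_{k,d}$ has a $30$-fat $H$ minor, and Lemma~\ref{lem:ladder} applies.
\end{proof}

\section{A proof of Theorem~\ref{thm:nss}}\label{sec:main}

We measure the width of a graph by the number of pebbles needed to build it. A \emph{$w$-chain} is a graph that can be built from $w$ isolated vertices, each carrying one pebble, by a sequence of the following moves.
\begin{itemize}
\item \emph{Slide.} Add a new neighbour of a pebbled vertex, and move the pebble to it.
\item \emph{Join.} Make two pebbled vertices adjacent.
\item \emph{Detour.} Choose distinct pebbled vertices $x$, $y$, and~$z$. Add two paths $x_1\cdots x_h$ and $y_1\cdots y_h$ of new vertices, the edges $x_iy_i$ for $1\leq i\leq h$, and the edges $xx_1$, $yy_1$, and~$x_hz$. Move the pebble from $y$ to~$y_h$.
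\end{itemize}
Every graph on $w$ vertices is a $w$-chain, using joins only. At the other extreme, we have the following.

\begin{lemma}\label{lem:fourchain}
Every $4$-chain belongs to~$\cN$.
\end{lemma}

\begin{proof}
We find the chain as a minor of $K_{1,4}\mathbin{\square}P_n$ for some~$n$, and apply Lemma~\ref{lem:members}\ref{item:star}. The four leaves of~$K_{1,4}$ correspond to the pebbles, and the first copy of~$K_{1,4}$ provides the initial vertices. A slide or a join uses one further copy, and a detour uses $h$ further copies. In these copies, the leaves of a pebble that stays in place are added to the branch set of the vertex carrying it. The leaves of a pebble that moves provide its new vertices. The centres provide the edge of a join, or the path $x_1\cdots x_h$ of a detour.
\end{proof}

A \emph{guard} is an ordered triple $(i,j,l)$ of distinct pebbles. It \emph{suits} a move if the move involves neither $i$ nor~$j$, and leaves~$l$ in place. A move involves at most three pebbles and displaces at most one. So when $w\geq5$, every move is suited by some guard. Let $D_w$ be the digraph on the guards with an arc from $(i,j,l)$ to $(l,j',l')$ whenever $j',l'\notin\{i,j,l\}$.

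\begin{lemma}\label{lem:guards}
For $w\geq5$, the digraph $D_w$ is strongly connected.
\end{lemma}

\begin{proof}
Permutations of the pebbles act transitively on the vertices of~$D_w$, so every vertex has equal in-degree and out-degree. It is therefore enough to show that the underlying graph is connected.

The guards $(i,j,l)$ and $(j,i,l)$ have a common out-neighbour, and $(i,j,l)$ and $(i,l,j)$ have a common in-neighbour. So the component of a guard depends only on its set of pebbles. Two $3$-sets with exactly one common element lie in the same component, by the definition of the arcs. Two $3$-sets with exactly two common elements, say $\{1,2,3\}$ and $\{1,2,4\}$, both lie in the component of $\{3,4,5\}$. Any two $3$-sets are linked by a sequence of such exchanges.
\end{proof}

We can now remove one pebble. At all times one site is being pinched, and this saves a pebble. The next site is entered before the current one is left.

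\begin{lemma}\label{lem:descent}
Let $w\geq5$ and let $H\notin\cN$ be a $30$-compressible internally $4$-connected graph. If $H$ is a minor of a $w$-chain, then it is a minor of a $(w-1)$-chain.
\end{lemma}

\begin{proof}
Take a sequence of moves building a $w$-chain with an $H$ minor. By Lemma~\ref{lem:guards}, we can insert idle moves, which do nothing, so that the following holds. The moves are $\mu_1,\dots,\mu_n$, each $\mu_s$ is suited by a guard $(i_s,j_s,l_s)$, and these guards form a directed walk in~$D_w$.

We build a $w$-chain~$\Gamma$ in $n$ rounds. Round~$s$ has three steps.
\begin{enumerate}[label=(\arabic*)]
\item\label{step:slide} If $s>1$, slide each of the pebbles $i_s$, $j_s$, and~$l_s$. In any case, let $a^s$, $b^s$, and~$c^s$ be the vertices now carrying them.
\item Perform~$\mu_s$.
\item Slide $i_s$ to a new vertex~$\bar b^s$, and slide $j_s$ to a new vertex~$\bar a^s$.
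\end{enumerate}
Contracting the edges of the additional slides gives back the original chain, so $\Gamma$ has an $H$ minor. The tuples $(a^s,b^s,c^s,\bar a^s,\bar b^s)$ are pairwise disjoint sites of~$\Gamma$. By Proposition~\ref{prop:pinch}, pinching all of them with some length~$h$ gives a graph~$\Gamma'$ with an $H$ minor. Denote the vertices of the $s$th ladder by $a^s_m$ and~$b^s_m$ for $0\leq m\leq2h$. Its \emph{first half} is the part with $m\leq h$.

We show that $\Gamma'$ is a $(w-1)$-chain. We say that the construction is at \emph{stage~$s$} if
\begin{itemize}
\item we have built the part of~$\Gamma'$ coming from the rounds before~$s$ and their ladders, from step~\ref{step:slide} of round~$s$, and from the first half of the $s$th ladder; and
\item our $w-1$ pebbles are on~$c^s$, on~$b^s_h$, and on the $w-3$ vertices that carry the pebbles other than $i_s,j_s,l_s$ at this point in the construction of~$\Gamma$.
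\end{itemize}
To reach stage~$1$, start with all initial vertices of~$\Gamma$ except~$c^1$. Then move the pebbles on $a^1$ and~$b^1$ along the first half of the first ladder, using slides and joins.

Suppose that we are at stage~$s$. We first perform~$\mu_s$. This is possible, and leaves the pebble on~$c^s$ in place, because $(i_s,j_s,l_s)$ suits~$\mu_s$.

If $s<n$, we next build the first half of the following ladder. The pebbles $j_{s+1}$ and $l_{s+1}$ are not in the $s$th guard, so we have pebbles on their current vertices. Slide the pebble corresponding to~$l_{s+1}$ to~$c^{s+1}$. Since $i_{s+1}=l_s$, the vertex $a^{s+1}$ is adjacent to~$c^s$. So we can create the paths
\[
a^{s+1}_0\cdots a^{s+1}_{h-1}\qquad\text{and}\qquad b^{s+1}_0\cdots b^{s+1}_{h-1}
\]
by a detour in which $x=c^s$, $z=c^{s+1}$, and $y$ is the current vertex of~$j_{s+1}$. A slide to $b^{s+1}_h$ and a join to~$c^{s+1}$ complete the half ladder.

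Now the only missing edges at $c^s$ and~$b^s_h$ are those of the second half of the $s$th ladder. We build this half by slides and joins, moving the pebbles on these two vertices to $\bar a^s$ and~$\bar b^s$. If $s<n$, we have reached stage~$s+1$. If $s=n$, we have built~$\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nss}]
A graph with no $30$-fat $H$ minor has no $K$-fat $H$ minor, so $H$ is $30$-compressible. Suppose that $H\notin\cN$. Since $H$ is a $\abs{V(H)}$-chain, repeated use of Lemma~\ref{lem:descent} shows that $H$ is a minor of a $4$-chain. This contradicts Lemma~\ref{lem:fourchain}. Hence $H\in\cN$, and by Observation~\ref{obs:class}, it is a minor of some NSS graph $G_{k_0,d_0}$.

Let $M$ and~$A$ witness that $H$ is $K$-compressible. By Theorem~\ref{thm:selfsimilar}, for all sufficiently large $k$ and~$d$, every graph to which $G_{k,d}$ is $(M,A)$-quasi-isometric has $G_{k_0,d_0}$, and hence~$H$, as a minor. By the choice of $M$ and~$A$, the graph $G_{k,d}$ has a $K$-fat $H$ minor.
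\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oct}]
The assertion is that $H$ is not $30$-compressible. If it were, then by Theorem~\ref{thm:nss} some NSS graph would have a $30$-fat $H$ minor, and therefore a $30$-fat $K_{2,2,2}$ minor. This contradicts Theorem~\ref{thm:nooct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Theorem~\ref{thm:maharry}, the graph has a $K_{2,2,2}$ minor. So Theorem~\ref{thm:oct} applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

One question is left among $4$-connected graphs.

\begin{question}
Is the square of an odd cycle on at least five vertices compressible?
\end{question}

The NSS graphs contain $K_5$ as an arbitrarily fat minor~\cite{ADG}, so Theorem~\ref{thm:nss} says nothing about the first case of this question.

For internally $4$-connected graphs with no octahedron minor, Theorem~\ref{thm:nss} offers a route to further counterexamples: it suffices to show that the graph is not an arbitrarily fat minor of the NSS graphs. Two natural candidates are cubic graphs on ten vertices.

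\begin{question}
Are the Petersen graph and the pentagonal prism arbitrarily fat minors of the NSS graphs?
\end{question}

We used internal $4$-connectivity to replace boxes by fans. Without it, the boxes may hold essential parts of~$H$, and the chains that arise are no longer covered by Lemma~\ref{lem:fourchain}. We nevertheless expect that the assumption can be dropped from Theorem~\ref{thm:oct}.

\begin{conjecture}
Every graph with a $K_{2,2,2}$ minor is incompressible.
\end{conjecture}

Since $K_{2,2,2}$ is incompressible, this would follow from a positive answer to our last question.

\begin{question}
Is every minor of a compressible graph compressible?
\end{question}

\end{document}
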